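# Catalan–Schur algebras and category 𝒪 of double affine Hecke algebras of all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varagnolo and Vasserot related category $\mathcal O$ of the double affine Hecke algebra of type $A$ to the affine $q$-Schur algebra. We extend their theorem to every reduced root datum and to arbitrary, possibly unequal, parameters. The affine Schur algebra is replaced by an explicit larger algebra. For equal parameters it is built from all ideals of the root poset, rather than from parabolic subsets. We show that the enlargement is unnecessary exactly in type $A$. We also construct an elliptic version describing the whole category $\mathcal O$ of the non-degenerate algebra, and we prove the positive characteristic equivalence conjectured by Varagnolo and Vasserot.

## 1. Introduction

### 1.1. Setting

Let $k$ be an algebraically closed field. Fix a reduced root datum $(X,\Phi,Y,\Phi^\vee)$ with Weyl group $W$, positive roots $\Phi^+$ and simple roots $\Pi$. Put $V=Y\otimes\mathbb R$ and $\hat W=Y\rtimes W$. A *parameter* is a $W$-invariant function on $\Phi$. Our roots are the coroots of [VV].

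We consider two algebras, recalled in §4.

- The degenerate double affine Hecke algebra $\mathbf H'_h$ over $\mathbb C$. It contains the ring $P$ of polynomial functions on $Y\otimes\mathbb C$.
- The double affine Hecke algebra $\mathbf H_{\zeta,\tau}$ over $k$. It contains $P=k[X]$. As in [VV], $\tau\in k^\times$ is not a root of unity.

Let $\mathcal O'_h$ and $\mathcal O_{\zeta,\tau}$ be their categories of finitely generated, locally $P$-finite modules. Each is a direct sum of subcategories $\mathcal O_\lambda$, indexed by the $\hat W$-orbits of closed points $\lambda$ of $\operatorname{Spec}P$.

Let $H=H_q\supset k[X]$ be the affine Hecke algebra. For $J\subset\Pi$, let $H_J\subset H$ be the finite Hecke algebra of $W_J$. The affine Schur algebra is
$$\mathbf{Sc}_q=\operatorname{End}_H\Big(\bigoplus_{J\subset\Pi}H\otimes_{H_J}\mathrm{triv}\Big).$$
We write "mod" for finite-dimensional modules, and "mod$_\ell$" for those on which $k[X]^W$ has generalized character $W\ell$. Following [VV], we call $\mathcal O_\lambda$ and mod$_\ell$ *blocks*.

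### 1.2. Previous results

Varagnolo and Vasserot [VV, Theorem 5.3] work in type $A$ over $\mathbb C$, with $h\notin\frac12\mathbb Z$ and $q=e^{2\pi ih}$. They prove $\mathcal O'_h\simeq\mathbf{Sc}_q\text{-mod}$, and a blockwise version for $\mathcal O_{\zeta,\tau}$. In other types they treat one block, when the denominator of $h$ is the Coxeter number. They conjecture that the blockwise equivalence holds in positive characteristic. They also observe that describing all of $\mathcal O_{\zeta,\tau}$ would require an elliptic Schur algebra.

The strongest later results that I know are the following.

- In all types, Liu [Li] describes the blocks of $\mathcal O'_h$ by quiver double Hecke algebras. He constructs an algebraic KZ functor and proves its double centralizer property. Webster [W2] describes blocks of weight modules over Coulomb branch algebras by hyperplane arrangements. In both works the algebra used depends on the block.
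- For $GL_n$ and $q\neq1$, Webster [W1] defines a weighted affine Hecke algebra and proves it Morita equivalent to the affine Schur algebra. Completions of these algebras are identified with weighted KLR algebras and quiver Schur algebras in [W1, MS].
- Affine Schur algebras of arbitrary type are studied in [CLW, LXY]. Elliptic affine Hecke algebras are studied in [GKV, ZZ].

### 1.3. Results

Given a $k^\times$-valued parameter $q$ and a real parameter $\kappa$, we define in §3 an algebra
$$\mathbf S(q,\kappa)=\bigoplus_{y',y\in\mathcal R}\mathcal S(y',y)$$
by explicit generators. The index set $\mathcal R$ is finite. For $\kappa=1$ it is in bijection with the upper ideals of the poset $\Phi^+$. We call $\mathbf S_q=\mathbf S(q,1)$ the *Catalan–Schur algebra*. For $GL_n$ it is a version of Webster's weighted algebra. Replacing $\mathbb G_m$ by an elliptic curve $E$ gives a coherent sheaf of algebras $\mathbf S^E(q,\kappa)$ on $(Y\otimes E)/W$.

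**Theorem A.** For every root datum and every complex parameter $h$, with $q=e^{2\pi ih}$, there is an equivalence
$$\mathcal O'_h\simeq\mathbf S(q,\operatorname{Re}h)\text{-mod}.$$
It sends the block of $\lambda$ to the block of $e^{2\pi i\lambda}$. If $h$ is a nonzero constant, the algebra on the right can be replaced by $\mathbf S_q$.

**Theorem B.** Let $k$, of any characteristic, be complete for an absolute value with $|\tau|\ne1$. Let $E$ be the Tate curve, so that $E(k)=k^\times/\tau^{\mathbb Z}$. For every root datum and every parameter $\zeta$, the whole category $\mathcal O_{\zeta,\tau}$ is equivalent to the category of finite length $\mathbf S^E(\bar\zeta,\kappa)$-modules. Here $\bar\zeta$ is the image of $\zeta$ in $E$, and $\kappa=\log|\zeta|/\log|\tau|$. If $\zeta$ is constant and not a root of unity, one may take $\kappa=1$.

**Theorem C.** The following hold in any characteristic.

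1. For all $q$ and $\kappa$, we have $\mathbf S(q,\kappa)=\operatorname{End}_H(\bigoplus_{y\in\mathcal R}M_y)$. The $M_y$ are explicit right $H$-modules, one of which is $H$. Each $\mathcal S(y',y)$ is free of rank $|W|$ over $k[X]$.
2. If $q$ is constant and the derived group is simply connected, then $\mathbf{Sc}_q\cong e\mathbf S_qe$ for an idempotent $e$.
3. For $SL_n$ and $GL_n$, the idempotent $e$ gives a Morita equivalence for every $q$.

**Theorem D.** Take the root datum of $SL_n$ or $GL_n$.

1. Let $k$ have any characteristic, and suppose that neither $\tau$ nor $\zeta$ is a root of unity. Let $q\in k^\times$ have the same order, finite or infinite, as $\zeta$ has in $k^\times/\tau^{\mathbb Z}$. Then every block of $\mathcal O_{\zeta,\tau}$ is equivalent to a block of $\mathbf{Sc}_q$-mod, and conversely.
2. Over $\mathbb C$, we have $\mathcal O'_h\simeq\mathbf{Sc}_{e^{2\pi ih}}\text{-mod}$ for every $h\in\mathbb C$.

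**Theorem E.** Let the root datum be simple, simply connected and not of type $A$. Put $h=-1/3$ in type $G_2$ and $h=-1/2$ otherwise, and let $q=e^{2\pi ih}$. Then some block $\mathcal O_\lambda\subset\mathcal O'_h$ has strictly more simple objects than $\mathbf{Sc}_q\text{-mod}_{e^{2\pi i\lambda}}$.

To my knowledge, Theorems A, B and E are new, as are the algebras $\mathbf S(q,\kappa)$ and Theorem C outside type $A$. For $GL_n$ and $q\ne1$, Theorem C(3) is essentially Webster's theorem. Our proof of it also covers $q=1$, $SL_n$ and the elliptic case.

The conjecture in [VV] is phrased with exponentials, which do not exist in positive characteristic. Theorem D(1) is its algebraic formulation: the hypothesis on orders is the relation satisfied by $\tau=e^{2\pi iu}$, $\zeta=e^{2\pi iuh}$ and $q=e^{2\pi ih}$ for generic $u$. The condition on $\tau$ cannot be dropped. If $\tau$ is a root of unity, blocks have infinitely many simple objects already for $GL_1$.

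## 2. Categories attached to arrangements

The formalism of this section adapts the chamber categories of [W2].

A *datum* $\mathbb D$ consists of:

- a group $\Gamma$ of affine transformations of $V$;
- two $\Gamma$-stable sets $\mathsf R,\mathsf M$ of nonconstant affine functions on $V$, only finitely many of which have a zero in any given compact set;
- for each $a\in\mathsf R$, a reflection $s_a\in\Gamma$ in the hyperplane $a=0$;
- a commutative $k$-domain $P$ with a faithful $\Gamma$-action and fraction field $K$;
- nonzero elements $d_a\in P$ for $a\in\mathsf R$ and $f_b\in P$ for $b\in\mathsf M$, with $(1-s_a)P\subset d_aP$.

The assignments $s,d,f$ are required to be $\Gamma$-equivariant.

*Walls* are the zero sets of elements of $\mathsf R\cup\mathsf M$. A point is *generic* if it lies on no wall, and *chambers* are the connected components of the set of generic points. A generic point $x$ is *adjacent* to $a\in\mathsf R$ if the segment $[x,s_ax]$ meets no wall other than $a=0$. In $K\rtimes\Gamma$ put
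$$\partial_a=d_a^{-1}(1-s_a),\qquad u(x',x)=\prod_{b\in\mathsf M,\ b(x')>0>b(x)}f_b .$$

The objects of the $k$-linear category $\mathcal C=\mathcal C(\mathbb D)$ are the generic points. The morphisms from $x$ to $x'$ form a subspace $\mathcal C(x',x)\subset K\rtimes\Gamma$. These spaces are generated, under sums and composition, by:

- **(G1)** $p:x\to x$, for $p\in P$;
- **(G2)** $\gamma:x\to\gamma x$, for $\gamma\in\Gamma$;
- **(G3)** $u(x',x):x\to x'$;
- **(G4)** $u(x,s_ax)\partial_a:x\to x$, for $x$ adjacent to $a$.

All morphisms preserve $P\subset K$. If each $b\in\mathsf M$ has the same sign at $x$ and $x'$, then $1:x\to x'$ is an isomorphism. Multiplying the $d_a$ and $f_b$ by units does not change $\mathcal C$.

A *module* is a linear functor $M$ from $\mathcal C$ to vector spaces. For a $k$-point $\mu$ of $\operatorname{Spec}P$, let $M(x)_\mu$ be the generalized eigenspace. Let $\mathrm{Wt}_\lambda(\mathbb D)$ be the category of modules with $M(x)=\bigoplus_{\mu\in\Gamma\lambda}M(x)_\mu$ for all $x$.

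Assume now that $P$ is regular and is a localization of a finitely generated $k$-algebra. Let $\lambda$ be a $k$-point with finite stabilizer $\Gamma_\lambda$. The local datum $\mathbb D_\lambda$ has group $\Gamma_\lambda$, ring $P_\lambda$, and
$$\mathsf R_\lambda=\{a:d_a(\lambda)=0\},\qquad \mathsf M_\lambda=\{b:f_b(\lambda)=0\}.$$
Note that $d_a(\lambda)=0$ implies $s_a\lambda=\lambda$. Let $\hat{\mathbb D}_\lambda$ be the same datum with the completed ring $\hat P_\lambda$.

**Proposition 2.1.** The functor $M\mapsto(x\mapsto M(x)_\lambda)$ gives an equivalence $\mathrm{Wt}_\lambda(\mathbb D)\simeq\mathrm{Wt}_\lambda(\hat{\mathbb D}_\lambda)$.

The method goes back to [Lu, DFO].

*Proof.* For $a=\sum a_\gamma\gamma\in K\rtimes\Gamma$ and $\mu,\nu\in\Gamma\lambda$, put $a_{\mu\nu}=\sum_{\gamma\nu=\mu}a_\gamma\gamma$. Then $(aa')_{\mu\nu}=\sum_\xi a_{\mu\xi}a'_{\xi\nu}$.

*Step 1: separating weights.* The ring $P_\mu\otimes_kP$ acts on $K\rtimes\Gamma$ by left and right multiplication. On $K\gamma$ it acts through the surjection $p\otimes p'\mapsto p\,\gamma(p')$ onto the local ring $P_\mu$. The kernel $I_\gamma$ therefore lies in just one maximal ideal, that of the point $(\mu,\gamma^{-1}\mu)$.

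Fix $a$. By the Chinese remainder theorem, the quotient by $\bigcap_{a_\gamma\neq0}I_\gamma$ is a product of local rings, indexed by the distinct points $\gamma^{-1}\mu$. Consequently
$$a_{\mu\nu}\in P_\mu aP,\qquad\text{and}\qquad bp^{-1}\in P_\mu bP\ \text{ if } b=b_{\mu\nu},\ p\in P,\ p(\nu)\ne0. \tag{1}$$
Here $P_\mu aP$ denotes the bimodule generated by $a$.

Define a category $\mathcal C^\flat$ with objects $(x,\mu)$. Its morphisms $(x,\nu)\to(x',\mu)$ are the elements $b\in P_\mu\mathcal C(x',x)$ with $b=b_{\mu\nu}$. By (1), these are closed under composition and include all entries $a_{\mu\nu}$ of morphisms of $\mathcal C$.

*Step 2: modules.* Let $M\in\mathrm{Wt}_\lambda(\mathbb D)$. For $b=p^{-1}a\in P_\mu\mathcal C(x',x)$, set
$$\rho(b)=p^{-1}\circ\mathrm{pr}_\mu\circ a:M(x)\to M(x')_\mu.$$
This is well defined because $P_\mu\mathcal C(x',x)=P_\mu\otimes_P\mathcal C(x',x)$. It satisfies $\rho(ba')=\rho(b)a'$ for morphisms $a'$ of $\mathcal C$.

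Suppose $b=b_{\mu\nu}$. By (1), $\rho(b)=\rho(bp^{-1})p$ whenever $p(\nu)\neq0$. So $\rho(b)$ kills all weight spaces other than $M(x)_\nu$. For $b'=p^{-1}a'$ with $p(\nu)\ne0$ we then get
$$\rho(bb')=\rho(bp^{-1})\,\mathrm{pr}_\nu\,a'=\rho(b)\rho(b').$$
Thus $(x,\mu)\mapsto M(x)_\mu$ is a $\mathcal C^\flat$-module, and the maximal ideal of $\mu$ acts locally nilpotently at $(x,\mu)$.

Conversely, given such a $\mathcal C^\flat$-module $L$, let $a$ act on $\bigoplus_\mu L(x,\mu)$ by the matrix $(a_{\mu\nu})$. The two constructions are mutually inverse.

*Step 3: generators.* The category $\mathcal C^\flat$ is generated by the rings $P_\mu$ and the entries of (G2)–(G4). Consider row $\mu$ of a generator (G4). If $d_a(\mu)=0$, its only entry is the generator itself. If $d_a(\mu)\neq0$, its entries are obtained from $P_\mu$, (G2) and (G3).

Each $\gamma:(x,\mu)\to(\gamma x,\gamma\mu)$ is invertible, so $\mathcal C^\flat$ is equivalent to its full subcategory on the objects $(x,\lambda)$. In any word in the generators, equivariance lets us move all elements of $\Gamma$ to the right. This subcategory is therefore generated by $P_\lambda$, $\Gamma_\lambda$, (G3), and (G4) for $a\in\mathsf R_\lambda$. Up to units of $P_\lambda$, these are generators of $\mathcal C(\mathbb D_\lambda)$.

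All generators of $\mathcal C(\mathbb D_\lambda)$ arise this way, after moving points inside their $\mathbb D_\lambda$-chambers. Indeed, each such chamber contains a $\mathbb D$-generic point. If it contains a point adjacent to $a$ for $\mathbb D_\lambda$, then it has a facet in $a=0$. Near a general point of that facet it contains a point adjacent to $a$ for $\mathbb D$. Hence $\mathcal C^\flat\simeq\mathcal C(\mathbb D_\lambda)$.

*Step 4: completion.* The ring $Z=P_\lambda^{\Gamma_\lambda}$ is local and Noetherian, $P_\lambda$ is finite over it, and $\hat Z\otimes_ZP_\lambda=\hat P_\lambda$. By flatness, $\hat Z\otimes_Z\mathcal C(\mathbb D_\lambda)(x',x)$ embeds in $\operatorname{Frac}(\hat P_\lambda)\rtimes\Gamma_\lambda$. Its image is $\mathcal C(\hat{\mathbb D}_\lambda)(x',x)$. Extending scalars from the central ring $Z$ to $\hat Z$ does not change the modules on which the maximal ideal acts locally nilpotently. ∎

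## 3. The algebras $\mathbf S(q,\kappa)$

Let $C$ be $\mathbb G_m$ or an elliptic curve. When treating the two together we write the group law additively. Each root gives a homomorphism $\alpha:Y\otimes C\to C$. Fix parameters $q:\Phi\to C(k)$ and $\kappa:\Phi\to\mathbb R$, and take
$$\Gamma=W,\qquad\mathsf R=\Phi,\qquad\mathsf M=\{\alpha-\kappa_\alpha:\alpha\in\Phi\}.$$
Write $f_\alpha$ for $f_{\alpha-\kappa_\alpha}$. With $N(y)=\{\alpha\in\Phi:\alpha(y)>\kappa_\alpha\}$, we have
$$u(y',y)=\prod_{\alpha\in N(y')\setminus N(y)}f_\alpha .$$

**The multiplicative case.** Put $P=k[X]$, $d_\alpha=e^\alpha-1$ and $f_\alpha=e^\alpha-q_\alpha$. Call the resulting category $\mathcal S$.

Fix a point $\infty\in V$ with $\alpha(\infty)>|\kappa_\alpha|$ for all $\alpha\in\Phi^+$. Choose a set $\mathcal R\ni\infty$ of dominant generic points, one for each set $N(y)$ with $y$ dominant and generic. Define
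$$\mathbf S(q,\kappa)=\bigoplus_{y',y\in\mathcal R}\mathcal S(y',y),\qquad M_y=\mathcal S(y,\infty).$$
Every object of $\mathcal S$ is isomorphic to one in $\mathcal R$. So $\mathcal S$ and $\mathbf S(q,\kappa)$ have the same modules.

For $\kappa=1$, Shi's theorem [Sh] says that the sets $N(y)$, $y\in\mathcal R$, are exactly the upper ideals of the root poset.

**The elliptic case.** Let $C=E$, and let $P$ be the coordinate ring of a $W$-stable affine open subset of $Y\otimes E$. In (G3) and (G4), replace $f_\alpha P$ and $d_\alpha P$ by the invertible ideals of the divisors $\alpha^*(q_\alpha)$ and $\alpha^*(0)$. The resulting morphism spaces lie in $\operatorname{End}_{P^W}(P)$, and their formation commutes with localization over $P^W$. They define the coherent sheaf of algebras $\mathbf S^E(q,\kappa)$.

A finite length module is a finite direct sum of finite-dimensional modules over stalks. The stalk at $W\ell$ comes from the following datum. Let $P$ be the semilocal ring of the orbit $W\ell$. Choose a rational function $z$ on $E$ that is regular, injective and étale on the finite set consisting of $0$, the $q_\alpha$ and the $\alpha(\ell)$. Put
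$$d_\alpha=z\circ\alpha-z(0),\qquad f_\alpha=z\circ\alpha-z(q_\alpha).$$
In the elliptic case, $\mathcal S$ denotes the category of this datum, and mod$_\ell$ refers to this stalk.

In both cases $P$ is a regular domain with the following properties.

- **(P1)** $(1-s_\alpha)P\subset d_\alpha P$, $\ d_{-\alpha}\in P^\times d_\alpha$, and $d_\alpha^{-1}+d_{-\alpha}^{-1}\in P$. Indeed, $s_\alpha$ is the identity on the scheme $\ker\alpha$, and inversion on $C$ has differential $-1$.
- **(P2)** If $\beta\ne\pm\alpha$, no prime of height one contains both $d_\alpha$ and $d_\beta$. Indeed, $(\alpha,\beta):Y\otimes C\to C^2$ is surjective, so its kernel has codimension two.
- **(P3)** If $\alpha,\beta,\gamma$ are roots with $\alpha=\beta-\gamma$ and $q_\beta=q_\gamma$, then $f_\beta-f_\gamma\in P^\times d_\alpha$. Indeed, both elements cut out the inverse image of the diagonal under $(\beta,\gamma)$.

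**Lemma 3.1.**
(a) Replacing $\kappa$ by $r\kappa$, with $r\in\mathbb R^\times$, gives a $P^W$-linearly isomorphic category.
(b) If $s_\alpha N(y)=N(y)$, then $\partial_\alpha\in\mathcal S(y,y)$.

*Proof.* (a) For $r>0$, rescale $V$. For $r=-1$, the set attached to $(-y,-\kappa)$ is $\Phi\setminus N(y)$. Put $F_y=\prod_{\alpha\in N(y)}f_\alpha$. Send $y$ to $-y$, and send $a\in\mathcal S(y',y)$ to $F_{y'}^{-1}aF_y$. This matches the generators (G1)–(G3) of the two categories.

For (G4), write $u=u(y,s_\alpha y)$. Since $F_y/u$ is $s_\alpha$-invariant, $u\partial_\alpha$ is sent to $\partial_\alpha u=s_\alpha(u)\partial_\alpha+\partial_\alpha(u)$. This is the generator (G4) for $-\kappa$ plus an element of $P$.

(b) Consider the set on which every $\beta-\kappa_\beta$ has the same sign as at $y$. It is open, convex and $s_\alpha$-stable, so it contains a point $x$ adjacent to $\alpha$. We have $u(x,s_\alpha x)=u(x,y)=u(y,x)=1$. ∎

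## 4. Proofs of Theorems A and B

### 4.1. Double affine Hecke algebras

The affine roots are the functions $a=\alpha+n$ on $V$, with $\alpha\in\Phi$ and $n\in\mathbb Z$. Parameters are extended to them through $\alpha$. Let $A_0$ be the fundamental alcove and $\Omega\subset\hat W$ its stabilizer.

In the degenerate case, $Y$ acts on $Y\otimes\mathbb C$ by translations. In the non-degenerate case, $\eta\in Y$ acts on $Y\otimes k^\times$ by multiplication by $\eta\otimes\tau$, and we put $e^a=\tau^ne^\alpha$.

Each algebra $\mathbf H$ is generated by $P\rtimes\Omega$ and elements $T_a$, for $a$ a simple affine root. The $T_a$ satisfy the braid relations and $\omega T_a\omega^{-1}=T_{\omega a}$ for $\omega\in\Omega$. The remaining relations are, respectively,
$$T_a^2=1,\qquad T_ap-s_a(p)T_a=h_a\frac{p-s_ap}{a},$$
$$(T_a-\zeta_a)(T_a+1)=0,\qquad T_ap-s_a(p)T_a=(\zeta_a-1)\frac{p-s_ap}{1-e^{-a}}.$$
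The affine Hecke algebra $H_q$ is generated by $k[X]$ and the $T_\alpha$, $\alpha\in\Pi$, with the braid relations and the second line of relations for $\zeta=q$.

Define a datum by taking $\Gamma=\hat W$ and letting $\mathsf R=\mathsf M$ be the set of affine roots. In the two cases put
$$(d_a,f_a)=(a,\ a-h_a),\qquad\text{respectively}\qquad(d_a,f_a)=(e^a-1,\ e^a-\zeta_a).$$
We use the standard Demazure–Lusztig embedding [Ch, Lu] of $\mathbf H$ in $K\rtimes\hat W$. It is the identity on $P\rtimes\Omega$, and it sends $T_a$ to $1-f_a\partial_a$, respectively $\zeta_a-f_a\partial_a$. Likewise $H_q$ embeds in $K\rtimes W$ by $T_\alpha\mapsto q_\alpha-f_\alpha\partial_\alpha$.

**Lemma 4.1.** For this datum all objects of $\mathcal C$ are isomorphic, and $\mathcal C(x,x)=\mathbf H$ for $x\in A_0$.

*Proof.* The group $\hat W$ is transitive on alcoves, which gives the first claim. For $x\in A_0$ and $a$ simple, $u(x,s_ax)=f_a$. Hence $\mathbf H\subset\mathcal C(x,x)$.

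For $x\in\gamma A_0$ and $x'\in\gamma'A_0$, the space $\gamma'\mathbf H\gamma^{-1}$ is independent of the choice of $\gamma,\gamma'$. These spaces form a subcategory containing (G1), (G2) and (G4). Along a minimal gallery, (G3) factors into crossings of single walls. Up to $\hat W$, such a crossing is $f_as_a=f_a-d_af_a\partial_a$ with $a$ simple, and this lies in $\mathbf H$. So the subcategory is all of $\mathcal C$. ∎

### 4.2. Comparison of blocks

Let $A$ be an abelian group, $c:\Phi\to A$ a parameter, and $\ell\in Y\otimes A$. The *type* of $(\ell,c)$ is the triple
$$(G,\Phi_0,\Phi_1)=\big(W_\ell,\ \{\alpha:\alpha(\ell)=0\},\ \{\alpha:\alpha(\ell)=c_\alpha\}\big).$$

Given a type, a real parameter $\kappa$ and a one-dimensional commutative formal group $\hat C$, define the *local model* to be the following datum:
$$\Gamma=G,\qquad\mathsf R=\Phi_0,\qquad\mathsf M=\{\alpha-\kappa_\alpha:\alpha\in\Phi_1\}.$$
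Its ring is the ring of functions on $Y\otimes\hat C$. Both $d_\alpha$ and $f_\alpha$ are the pullback under $\alpha$ of a coordinate on $\hat C$.

To treat the two double affine algebras together, put $(C_0,c,\tau)=(\mathbb G_a,h,1)$ or $(\mathbb G_m,\zeta,\tau)$, and write $C_0$ additively. Bars denote images modulo $\mathbb Z\tau$.

**Theorem 4.2.** Let $\nu:C_0(k)\to\mathbb R$ be a homomorphism with $\nu(\tau)=1$. Let $C,q$ be as in §3, and assume that $C$ and $C_0$ have isomorphic formal groups. Let $\lambda\in Y\otimes C_0(k)$ and $\ell\in Y\otimes C(k)$ be such that $(\bar\lambda,\bar c)$ and $(\ell,q)$ have the same type. Then $\mathcal O_\lambda$ is equivalent to $\mathbf S(q,-\nu(c))\text{-mod}_\ell$, with $\mathbf S^E$ in place of $\mathbf S$ if $C=E$.

*Proof.* We show that both completed local data give the local model with $\kappa=-\nu(c)$.

For $\mathcal S$, translate the formal neighbourhood of $\ell$ to the origin. This is $W_\ell$-equivariant. It turns each $d_\alpha$ or $f_\alpha$ vanishing at $\ell$ into a generator of the ideal of $\ker\alpha$. So we obtain the local model, up to units.

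Now consider $\mathbf H$. Since $\tau$ has infinite order, taking linear parts gives bijections
$$\hat W_\lambda\to G,\qquad\mathsf R_\lambda\to\Phi_0,\qquad\mathsf M_\lambda\to\Phi_1.$$
Translate the formal neighbourhood of $\lambda$ to the origin. Then $\hat W_\lambda$ acts through linear parts, and each $d_a$ or $f_a$ vanishing at $\lambda$ generates the ideal of $\ker\alpha$.

The map $1\otimes\nu:Y\otimes C_0(k)\to V$ is $\hat W$-equivariant. So the image $x_\lambda$ of $\lambda$ is fixed by $\hat W_\lambda$. In the coordinate $y=x-x_\lambda$ this group acts linearly on $V$, and
$$a(x)=\alpha(y)\quad(a\in\mathsf R_\lambda),\qquad a(x)=\alpha(y)+\nu(c_\alpha)\quad(a\in\mathsf M_\lambda).$$
Again we obtain the local model.

Proposition 2.1 and Lemma 4.1 now give an equivalence between $\mathbf H$-modules with generalized weights in $\hat W\lambda$ and $\mathbf S$-modules with generalized weights in $W\ell$.

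This equivalence preserves finite generation, because a module is finitely generated exactly when it is not a directed union of proper submodules. Finally, $\mathbf S$ is finite over its central subring $P^W$, since each $\mathcal S(y',y)$ lies in $\operatorname{End}_{P^W}(P)$. Its finitely generated weight modules are therefore the finite-dimensional ones. ∎

*Proof of Theorem A.* The exponential identifies $\mathbb C/\mathbb Z$ with $\mathbb C^\times$, and it identifies the formal groups. It gives a type-preserving bijection from $\hat W$-orbits in $Y\otimes\mathbb C$ to $W$-orbits in $Y\otimes\mathbb C^\times$. Apply Theorem 4.2 with $\nu=\operatorname{Re}$, sum over the orbits, and change the sign of $\kappa$ by Lemma 3.1(a).

If $h$ is a nonzero constant, choose instead a $\mathbb Q$-linear $\nu$ with $\nu(1)=1$ and $\nu(h)\neq0$. Then rescale $\kappa$ to $1$. ∎

*Proof of Theorem B.* Tate's uniformization gives a group isomorphism $E(k)\cong k^\times/\tau^{\mathbb Z}$ [Si, Ch. V].

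The formal group of $E$ is isomorphic to $\hat{\mathbb G}_m$. In characteristic zero this holds for every one-dimensional formal group. In characteristic $p$, the point $\tau^{1/p}$ has order $p$, so $E$ is ordinary and its formal group has height one. Over an algebraically closed field the height determines the formal group [La].

Now argue as for Theorem A, with $\nu=\log|\cdot|/\log|\tau|$. If $\zeta$ is constant and not a root of unity, then $\tau$ and $\zeta$ are nonzero in $k^\times\otimes\mathbb Q$. We may then choose $\nu$ with $\nu(\tau)=1$ and $\nu(\zeta)\ne0$. ∎

## 5. The structure of $\mathbf S$

### 5.1. A basis and the double centralizer property

This subsection applies to both the multiplicative and the elliptic case. Write $|w|$ for the length of $w\in W$, and put
$$I(w)=\Phi^+\cap w(-\Phi^+),\qquad\Delta_w=\prod_{\alpha\in I(w)}d_\alpha.$$
Call $w$ *leading* for $a=\sum a_vv\in K\rtimes W$ if $a_v=0$ whenever $|v|>|w|$. Let $\mathcal N$ be the ring generated by $P$ and all the $\partial_\alpha$. It contains $W$. The next lemma uses the residue conditions of [GKV].

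**Lemma 5.1.** If $w$ is leading for $a\in\mathcal N$, then $\Delta_wa_w\in P$.

*Proof.* Since $P$ is normal, it suffices to check this at each prime $\mathfrak p$ of height one. If $\mathfrak p$ contains no $d_\alpha$, then $a_w\in P_{\mathfrak p}$. Otherwise, by (P2), it contains $d_\alpha$ for exactly one $\alpha>0$, and $s_\alpha\mathfrak p=\mathfrak p$ by (P1).

We have
$$\partial_\alpha p=s_\alpha(p)\partial_\alpha+\partial_\alpha(p),\qquad\partial_\alpha^2=(d_\alpha^{-1}+d_{-\alpha}^{-1})\partial_\alpha.$$
So $B=P_{\mathfrak p}+P_{\mathfrak p}\partial_\alpha$ is a ring. The space $\sum_vBv$ is stable under right multiplication by $P$. It is also stable under right multiplication by each $\partial_\beta$, because $v\partial_\beta=\partial_{v\beta}v$ and $d_{v\beta}$ is a unit at $\mathfrak p$ unless $v\beta=\pm\alpha$. Hence it contains $\mathcal N$.

It follows that $d_\alpha a_w$ and $a_w+a_{s_\alpha w}$ lie in $P_{\mathfrak p}$. If $\alpha\in I(w)$, the first fact suffices. If not, then $|s_\alpha w|>|w|$, so $a_{s_\alpha w}=0$ and the second fact suffices. ∎

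For generic $y',y$ put
$$c(y',y)=u(y',y)\prod_{\alpha(y')>0>\alpha(y)}d_\alpha^{-1}.$$
This depends only on the chambers of the two points and is $W$-equivariant. Moreover $c(y'',y')c(y',y)=c(y'',y)$ when $y'\in[y'',y]$. For dominant $y',y$ we have $c(y',wy)=u(y',wy)/\Delta_w$.

**Proposition 5.2.** Let $y',y$ be dominant and generic.

(a) For each $w$ there is $b_w\in\mathcal S(y',y)$ equal to $c(y',wy)\,w$ plus terms of smaller length.

(b) If $w$ is leading for $a\in\mathcal S(y',y)$, then $a_w\in P\,c(y',wy)$.

Consequently, any family as in (a) is a basis of $\mathcal S(y',y)$ as a left $P$-module.

*Proof.* (a) We use induction on $|w|$, starting with $b_1=u(y',y)$. Let $w\neq1$. Move $y'$ in its chamber so that $[y',wy]$ meets no intersection of two distinct walls. This segment leaves the dominant cone through the wall of a simple root $\alpha$, and $|s_\alpha w|=|w|-1$.

Near the crossing point choose a dominant $x$ adjacent to $\alpha$. Let $b'\in\mathcal S(x,y)$ be the element already constructed for $s_\alpha w$, and put
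$$b_w=-u(y',x)\cdot u(x,s_\alpha x)\partial_\alpha\cdot b'.$$
The coefficient of $w$ is $c(y',x)\,c(x,s_\alpha x)\,c(s_\alpha x,wy)=c(y',wy)$. All other terms are shorter.

(b) First replace $P$ by $P[t]$, with $t$ fixed by $W$, and replace $f_\alpha$ by $f_\alpha+t$. Mark the resulting objects with tildes. Part (a) holds for $\tilde{\mathcal S}$ by the same proof.

For any generic $x',x$ and any $a\in\tilde{\mathcal S}(x',x)$, each coefficient $a_v$ lies in $\tilde u(x',vx)K[t]$. This holds for the generators. It is preserved by composition, because $\tilde u(x'',x)$ divides $\tilde u(x'',x')\tilde u(x',x)$.

Let $w$ be leading for $a\in\tilde{\mathcal S}(y',y)\subset\mathcal N[t]$. Lemma 5.1 gives $\Delta_wa_w\in P[t]$. This polynomial is divisible in $K[t]$ by the monic polynomial $\tilde u(y',wy)$, so it is divisible by it in $P[t]$. This proves (b) for $\tilde{\mathcal S}$.

By subtracting leading terms, we see that the $\tilde b_w$ span $\tilde{\mathcal S}(y',y)$ over $P[t]$. Setting $t=0$ maps $\tilde{\mathcal S}$ onto $\mathcal S$. So $\mathcal S(y',y)$ is spanned over $P$ by a family as in (a). This gives (b), and the last assertion follows from (b) by triangularity. ∎

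**Corollary 5.3.** The ring $\mathcal S(\infty,\infty)$ is generated by $P$ and the $f_\alpha\partial_\alpha$, $\alpha\in\Pi$. For $C=\mathbb G_m$ it equals $H_q$.

*Proof.* We have $c(\infty,w\infty)=\prod_{\alpha\in I(w)}f_\alpha/d_\alpha$. For simple $\alpha$, the element $b_{s_\alpha}+f_\alpha\partial_\alpha$ lies in $K$ and preserves $P$, so it lies in $P$. Thus $f_\alpha\partial_\alpha\in\mathcal S(\infty,\infty)$. The products of the $-f_\alpha\partial_\alpha$ along reduced words form a family as in Proposition 5.2(a). ∎

In the elliptic case we also write $H=\mathcal S(\infty,\infty)$ and $M_y=\mathcal S(y,\infty)$. The next statement is a global, characteristic-free counterpart of the double centralizer property in [Li].

**Proposition 5.4.** For dominant generic $y,y'$, the map $\mathcal S(y',y)\to\operatorname{Hom}_H(M_y,M_{y'})$ is bijective.

*Proof.* Tensoring with $K^W$ over $P^W$ turns each of $H$, $M_y$, $M_{y'}$ into $K\rtimes W$. So every homomorphism is left multiplication by a unique $a\in K\rtimes W$ with $aM_y\subset M_{y'}$. We must show that $a\in\mathcal S(y',y)$.

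Let $w$ be leading for $a$. Move $y'$ in its chamber so that no root vanishes on $wy-y'$. The ray from $y'$ through $wy$ eventually lies in the chamber of $wv\infty$, for some $v\in W$. A ray crosses each root hyperplane at most once, so $|wv|=|w|+|v|$.

Take $b_v\in M_y$ as in Proposition 5.2(a). Then $wv$ is leading for $ab_v\in M_{y'}$, with coefficient $a_w\,c(wy,wv\infty)$. By Proposition 5.2(b), this coefficient lies in
$$P\,c(y',wv\infty)=P\,c(y',wy)\,c(wy,wv\infty).$$
Hence $a_w\in P\,c(y',wy)$. Subtract from $a$ the corresponding multiple of $b_w\in\mathcal S(y',y)$. After finitely many such steps we reach $0$. ∎

This proves Theorem C(1), together with its analogue for the stalks of $\mathbf S^E$.

### 5.2. Proof of Theorem C(2)

Let $C=\mathbb G_m$ and $\kappa=1$. Assume that $q$ is constant and the derived group is simply connected. Choose $\rho\in X$ pairing to $1$ with every simple coroot.

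For $J\subset\Pi$, let $y_J\in\mathcal R$ be the point with $N(y_J)=\Phi^+\setminus\Phi_J$. By Lemma 3.1(b), $\mathcal S(y_J,y_J)$ contains the ring $\mathcal N_J$ generated by $P$ and the $\partial_\alpha$, $\alpha\in J$.

We use two classical facts. Both are identities over $\mathbb Z$, so they hold over $k$.

- **Demazure's formula** [De]. The product of the $1+\partial_\alpha$ along a reduced word for the longest element of $W_J$ is
$$\pi_J=m_Je^\rho,\qquad m_J=e^{-\rho}\prod_{\alpha\in\Phi_J^+}(1-e^{-\alpha})^{-1}\sum_{w\in W_J}(-1)^{|w|}w.$$
It is a projection of $P$ onto $P^{W_J}$.
- **Dual bases** [St], [KL, §1.6]. The ring $\mathbb Z[X]$ is free over $\mathbb Z[X]^{W_J}$, and the pairing $(p,p')\mapsto\pi_J(pp')$ is perfect. Dual bases $p_i,p_i^*$ therefore satisfy $\sum_ip_i\pi_Jp_i^*=1$.

For $a\in\mathcal N_J$, the second fact gives $\pi_Ja=\pi_J\cdot\sum_i\pi_J(a(p_i))\,p_i^*$. Thus $\pi_J\mathcal N_J=m_JP$.

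Since $u(y_J,\infty)=1$, we have $\mathcal N_JH\subset M_{y_J}$. Write $w=vw'$, with $v\in W_J$ and $w'$ shortest in $W_Jw$. Let $\partial_v$ be the product of the $\partial_\alpha$ along a reduced word for $v$. The top term of $\partial_vT_{w'}$ is
$$\pm\Delta_w^{-1}\prod_{\alpha\in I(w)\setminus\Phi_J}f_\alpha\cdot w=\pm c(y_J,w\infty)\,w.$$
By Proposition 5.2, $M_{y_J}=\bigoplus_{w'}\mathcal N_JT_{w'}$. Hence $\pi_JM_{y_J}=\bigoplus_{w'}m_JPT_{w'}$.

A direct computation gives
$$T_\alpha+1=(1+s_\alpha)\,\frac{qe^\alpha-1}{e^\alpha-1}.$$
So $m_JT_\alpha=-m_J$ for $\alpha\in J$. Since $H=\bigoplus_{w'}H_JPT_{w'}$, the map $1\otimes a\mapsto m_Ja$ is an isomorphism
$$\mathrm{sgn}\otimes_{H_J}H\cong\pi_JM_{y_J}.$$
Put $e=\sum_J\pi_J$, where $\pi_J\in\mathcal S(y_J,y_J)$. Proposition 5.4 gives
$$e\mathbf S_qe=\operatorname{End}_H\Big(\bigoplus_J\mathrm{sgn}\otimes_{H_J}H\Big).$$

The automorphism $e^\mu\mapsto e^{w_0\mu}$, $T_\alpha\mapsto q-1-T_{-w_0\alpha}$ of $H$ exchanges the sign and trivial characters and permutes the subsets $J$. The anti-automorphism fixing $P$ and the $T_\alpha$ exchanges left and right modules. Both fix $P^W$. Hence $e\mathbf S_qe\cong\mathbf{Sc}_q$ as $P^W$-algebras. ∎

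## 6. Type A

Let $\kappa=1$, let $q$ be constant, and let $C$ be multiplicative or elliptic. For a finite-dimensional $\mathbf S$-module $M$, put $\delta(N)=\dim M(y)$, where $N=N(y)$. We show that $\delta$ satisfies the modular law of Guay-Paquet [GP]. A geometric form of that law appears in [PS].

**Lemma 6.1.** Let $N_0$, $N_1=N_0\sqcup\{\beta\}$ and $N_2=N_1\sqcup\{\gamma\}$ be the sets attached to generic points $y_0,y_1,y_2$. Suppose that $\alpha=\beta-\gamma$ is a root, that $s_\alpha\beta=\gamma$, and that $s_\alpha$ preserves $N_0$ and $N_2$. Then
$$2\delta(N_1)=\delta(N_0)+\delta(N_2).$$

*Proof.* Put $\partial=(f_\gamma-f_\beta)^{-1}(1-s_\alpha)$. By (P3) and Lemma 3.1(b), it is an endomorphism of $y_0$ and of $y_2$. We have
$$\partial^2=0,\qquad\partial f_\gamma-f_\beta\partial=1.$$
Hence $\epsilon=\partial f_\gamma$ is an idempotent, with $1-\epsilon=-f_\beta\partial$. On $M(y_0)$ and on $M(y_2)$ these identities give $\ker\partial=\operatorname{im}\partial=\operatorname{im}\epsilon$. So on each of these spaces, $\epsilon$ and $1-\epsilon$ have rank half the dimension.

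The morphisms $\partial f_\gamma:y_1\to y_2$ and $1:y_2\to y_1$ compose to $\epsilon$ in both orders. So $\epsilon$ has the same rank on $M(y_1)$ as on $M(y_2)$. The morphisms $1:y_1\to y_0$ and $-f_\beta\partial:y_0\to y_1$ compose to $1-\epsilon$ in both orders. So $1-\epsilon$ has the same rank on $M(y_1)$ as on $M(y_0)$. Adding the two ranks gives the result. ∎

**Proposition 6.2.** In type $A_{n-1}$, a finite-dimensional module $M$ with $M(y_J)=0$ for all $J$ is zero.

*Proof.* We use the reduction of Abreu and Nigro [AN, §2]. The upper ideals of $\Phi^+$ are the sets
$$N_g=\{\varepsilon_i-\varepsilon_j:j>g(i)\},$$
where $g:[n]\to[n]$ is nondecreasing and $g(i)\ge i$. Write $\delta(g)=\delta(N_g)$, and put
$$A(g)=\{r<n:g(r)<g(r+1)\},\qquad B(g)=g([n])\setminus\{n\}.$$
The transposition $(r,r+1)$ preserves $N_g$ if $r\notin A(g)\cup B(g)$.

We prove $\delta(g)=0$ by induction on $\sigma(g)=\sum_{r\in B(g)\setminus A(g)}2^r$.

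The map $g:A(g)\to B(g)$ is an increasing bijection. If $\sigma(g)=0$, it is the identity, so $N_g=N(y_J)$ for some $J$ and $\delta(g)=0$.

Otherwise let $b=\min(B(g)\setminus A(g))$. Write $g^{-1}(b)=\{i,\dots,a\}$ and $p=a-i+1$. Since $a\in A(g)$ and $a\le b$, we have $a<b$. By minimality of $b$, no $r$ with $i\le r<a$ lies in $B(g)$. Let $m$ be the least element of $A(g)\cup\{g(a+1)\}$ greater than $b$.

Define two families of functions, equal to $g$ outside $\{i,\dots,a\}$:

- for $0\le j\le p$, the function $g_j$ equals $b-1$ on the first $p-j$ of these indices and $b$ on the last $j$;
- for $b-1\le t\le m$, the function $g^t$ equals $b-1$ on $i,\dots,a-1$ and equals $t$ at $a$.

Lemma 6.1 applies to $(g_{j+1},g_j,g_{j-1})$ for $0<j<p$. With $r=a-j$, the roots are $\beta=\varepsilon_r-\varepsilon_b$ and $\gamma=\varepsilon_{r+1}-\varepsilon_b$, and $r\notin A(g_{j\pm1})\cup B(g_{j\pm1})$.

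It also applies to $(g^{t+1},g^t,g^{t-1})$ for $b\le t<m$. The roots are $\beta=\varepsilon_a-\varepsilon_{t+1}$ and $\gamma=\varepsilon_a-\varepsilon_t$. By the choice of $b$ and $m$, we have $t\notin A(g^{t\pm1})\cup B(g^{t\pm1})$.

Therefore $\delta(g_j)$ is an affine function of $j$, and $\delta(g^t)$ is an affine function of $t$.

Let $g'$ be $g^{b-1}$ or $g^m$. The sets $A(g')$ and $A(g)$ agree on $[b,n]$. The function $g'$ does not take the value $b$. Its only possible new value above $b$ is $m$, and if $m$ is new then $m\in A(g)$. So in passing from $g$ to $g'$, the set $B\setminus A$ loses $b$ and gains only smaller elements. Hence $\sigma(g')<\sigma(g)$.

By induction $\delta(g^{b-1})=\delta(g^m)=0$, and so $\delta(g^b)=0$. Since $g_0=g^{b-1}$ and $g_1=g^b$, all $\delta(g_j)$ vanish. In particular $\delta(g)=\delta(g_p)=0$. ∎

*Proof of Theorem C(3).* The identity $\sum_ip_i\pi_Jp_i^*=1$ shows that $\mathbf S_qe\mathbf S_q$ contains the identity of each $y_J$. The quotient $\mathbf S_q/\mathbf S_qe\mathbf S_q$ is finite over $P^W$. If it were nonzero, it would have a nonzero finite-dimensional module, contradicting Proposition 6.2. ∎

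The same argument shows that in type $A$ the sheaf $\mathbf S^E(q,1)$ is Morita equivalent to its corner on the parabolic objects $y_J$.

*Proof of Theorem D.* (1) Choose $\nu$ with $\nu(\tau)=1$ and $\nu(\zeta)\neq0$. By Theorem 4.2, Lemma 3.1(a) and Theorem C, it suffices to show that the same types occur for the two pairs $(k^\times/\tau^{\mathbb Z},\bar\zeta)$ and $(k^\times,q)$.

Call these pairs $(A,c)$ and $(A',c')$, in either order. Both groups are divisible, and $c,c'$ have the same order. The group $A'/\langle c'\rangle$ is nontrivial, because $k^\times$ is not finitely generated. Being divisible, it is infinite.

For $GL_n$, the type of $(a_1,\dots,a_n)\in A^n$ is determined by the relations $a_i=a_j$ and $a_i=ca_j$. Choose an injection $\iota$ from $\bigcup_i\langle c\rangle a_i$ to $A'$ with $\iota(ca)=c'\iota(a)$. Then $(\iota(a_i))$ has the same type as $(a_i)$. For $SL_n$, multiply all $\iota(a_i)$ by a common element so that their product is $1$. This is possible by divisibility and does not change the type.

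(2) For $h\neq0$, combine Theorems A and C. For $h=0$, Theorem A and Corollary 5.3 give $\mathcal O'_0\simeq H_1\text{-mod}$. Over $\mathbb C$, the module $\bigoplus_JH_1\otimes_{\mathbb CW_J}\mathrm{triv}$ is a projective generator. So $\mathbf{Sc}_1$ is Morita equivalent to $H_1$. ∎

## 7. Proof of Theorem E

Write $h=-1/m$, where $m=3$ for $G_2$ and $m=2$ otherwise. Apply Theorem 4.2 with $\nu=\operatorname{Re}$. Then $\kappa=1/m$, and rescaling to $\kappa=1$ preserves the sets $N(y)$.

Call $y$ *parabolic* if $N(y)=\{\alpha:\alpha(v)>0\}$ for some $v\in V$. All $W$-translates of the $y_J$ are parabolic.

It suffices to find a nonzero weight module $L$ over some local model, with finite-dimensional values, that vanishes at every parabolic generic point. Indeed, the corresponding $\mathbf S_q$-module then vanishes at every $y_J$, so it is killed by $e$. In each block, the simple $e\mathbf S_qe$-modules correspond bijectively to the simple $\mathbf S_q$-modules not killed by $e$. Since a block has finitely many simple modules, the strict inequality follows.

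### Step 1: three small modules

Let $a_i$ be the simple affine roots, with linear parts $\alpha_i$ and relation $\sum n_ia_i=1$. Put $\xi_i=ma_i$, $\sigma_i=-T_{a_i}$ and $c_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. The algebra $\mathbf H'_h$ is defined by the Coxeter relations among the $\sigma_i$, the commutativity of the $\xi_j$, and
$$\sigma_i\xi_j-(\xi_j-c_{ij}\xi_i)\sigma_i=c_{ij},\qquad\sum_in_i\xi_i=m. \tag{2}$$

In the group algebra of a symmetric group, let $r_i=(i,i+1)$. Let $L_j=\sum_{i<j}(i,j)$ be the Jucys–Murphy elements, and put $\eta_i=L_{i+1}-L_i$. The pairs $(r_i,\eta_i)$ satisfy the first relation of (2) in type $A$, and $\eta_1=r_1$. On an irreducible representation, the joint eigenvalues of the $L_j$ are the content sequences of the standard tableaux.

- **Type $C_2$.** Here $(n_0,n_1,n_2)=(1,2,1)$. Take the one-dimensional module with $(\sigma_0,\sigma_1,\sigma_2)=(\xi_0,\xi_1,\xi_2)=(1,1,-1)$.

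- **Type $G_2$.** Here $(n_0,n_1,n_2)=(1,2,3)$, with node $2$ short. On the representation $(2,1)$ of $S_3$, put
$$(\sigma_1,\xi_1)=(r_1,\eta_1),\qquad(\sigma_0,\xi_0)=(r_2,\eta_2),\qquad\sigma_2=\xi_2=1.$$
The relation for $(i,j)=(1,2)$ reads $\eta_1r_1=1$. The other relations involving node $2$ are immediate. Also $\sum n_i\xi_i=L_2+L_3+3=3$.

- **Type $D_4$.** Use the representation $(3,1)$ of $S_4$. Assign $(r_1,\eta_1)$ to three of the outer nodes, $(r_2,\eta_2)$ to the central node, and $(r_3,\eta_3)$ to the fourth outer node. The relations among the first three nodes hold because $\eta_1=r_1$. Also
$$\sum n_i\xi_i=3\eta_1+2\eta_2+\eta_3=L_2+L_3+L_4=2.$$

Each of these modules $M$ has the following property:

> $(*)$ For every weight $\mu$ of $M$ there is a positive affine root $a$ with $a(\mu)=h$.

For $C_2$, take $a=a_2$. In the other two cases each standard tableau has a box of content $-1$. So some $L_j=\eta_1+\dots+\eta_{j-1}$ takes the value $-1$ at $\mu$. This $L_j$ is the action of $ma$ for a positive affine root $a$.

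### Step 2: vanishing at parabolic points

Let $\lambda$ be a weight of $M$; it lies in $V$. Let $L$ be the associated module over the local model. By construction, $L(y)\cong M_{\gamma^{-1}\lambda}$ whenever $y+\lambda\in\gamma A_0$. Since $M$ has finitely many weights and $\hat W_\lambda$ is finite, the set where $L\ne0$ is bounded.

Suppose that $y$ is parabolic and $L(y)\ne0$. After a small perturbation, $y+\lambda$ lies in an alcove $\gamma A_0$. By $(*)$, there is a positive affine root $a$ with $(\gamma a)(\lambda)=h$. Then $\gamma a\in\mathsf M_\lambda$ is positive at $y+\lambda$, so $N(y)\neq\emptyset$.

Thus $N(y)=\{\alpha:\alpha(v)>0\}$ with $v\ne0$. Along the ray $y+\mathbb R_{\ge0}v$, none of the functions $\alpha-\kappa$ changes sign. The open region on which they have these signs is therefore unbounded. But $L$ has isomorphic values at all generic points of this region, which is a contradiction.

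This proves the theorem in types $C_2$, $G_2$ and $D_4$.

### Step 3: the general case

An irreducible root system not of type $A$ has a standard parabolic subsystem $\Phi'$ of type $C_2$, $G_2$ or $D_4$. Write $V=V'\oplus V''$, where $V'$ is spanned by the coroots of $\Phi'$ and $V''$ is annihilated by $\Phi'$. The lattice $Y\cap V'$ is the coroot lattice of $\Phi'$.

Let $\lambda'$ and $L'$ be given by Step 2 for $\Phi'$. Choose $v''\in V''$ on which no root outside $\Phi'$ vanishes, and put $\lambda=\lambda'+\sqrt{-1}\,v''$. The stabilizer of $v''$ in $W$ is the Weyl group of $\Phi'$. Considering imaginary parts shows that $\lambda$ has the same type $(G,\Phi_0,\Phi_1)$ as $\lambda'$.

Project points from $V$ to $V'$, and restrict formal functions from $V\otimes\mathbb C$ to $V'\otimes\mathbb C$. The only denominators in the local model of $\lambda$ are roots in $\Phi_0\subset\Phi'$. So these operations define a functor to the local model of $\lambda'$, sending generators to generators.

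Let $L$ be the pullback of $L'$. It is nonzero and has finite-dimensional values. A parabolic point for $\Phi$ projects to a parabolic point for $\Phi'$, so $L$ vanishes at all parabolic points. ∎
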